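# Global solutions of the Vlasov–Poisson–Boltzmann system with inflow in non-convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cutoff Vlasov–Poisson–Boltzmann system with inflow data near a Maxwellian, for all potentials $-3<\gamma\le1$, in an arbitrary bounded $C^3$ domain. Under the zero-flux hypothesis of Li and Wang, we replace their finite-time existence theorem by a global one, without convexity. For a grounded wall, and for the Neumann problem with weak coupling or in a small domain, no flux hypothesis is needed. Existence requires only small bounded data. The decay is exponential whenever the inflow decays exponentially, even for soft potentials. For data with one derivative, which may be large, we prove BV regularity and uniqueness, although the solutions can be discontinuous.

## 1. Problem and results

Let $\Omega\subset\mathbb R^3$ be a bounded connected $C^3$ domain with outer normal $n$. Put
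$$d(x)=\operatorname{dist}(x,\partial\Omega),\qquad \mathcal O=\Omega\times\mathbb R^3,\qquad \Sigma_-=\{(x,v):x\in\partial\Omega,\ v\cdot n<0\}.$$
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $w=e^{\vartheta|v|^2}$, with $0<\vartheta<1/4$. For $F=\mu+\sqrt\mu f$ consider
$$\mathcal TF:=(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v)F=Q(F,F),\qquad f|_{t=0}=f_0,\quad f|_{\Sigma_-}=g.\tag{1.1}$$
We assume $F_0=\mu+\sqrt\mu f_0\ge0$ and $G=\mu+\sqrt\mu g\ge0$. Here $Q(F_1,F_2)=Q^+(F_1,F_2)-F_2\nu_{F_1}$, where
$$Q^+(F_1,F_2)=\iint B\,F_1(v_*')F_2(v')\,d\omega\,dv_*,\qquad \nu_F=\iint B\,F(v_*)\,d\omega\,dv_*,$$
$v'=v+((v_*-v)\cdot\omega)\omega$ and $v_*'=v+v_*-v'$. The kernel is
$$B=|v-v_*|^\gamma\, b_0\Big(\omega\cdot\frac{v-v_*}{|v-v_*|}\Big),\qquad -3<\gamma\le1,\qquad 0<b_0(s)\le C|s|\ \text{ a.e.}$$

Let $\rho=\int f\sqrt\mu\,dv$, let $\bar\rho$ be its mean over $\Omega$, and fix $\kappa>0$. The field $E=E[\rho]=-\nabla\phi$ is given by one of

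- **(D)** $-\Delta\phi=\kappa\rho$, with $\phi|_{\partial\Omega}=0$;
- **(N)** $-\Delta\phi=\kappa(\rho-\bar\rho)$, with $\partial_n\phi=0$ and $\int_\Omega\phi=0$.

Inflow does not conserve mass, so the mean must be subtracted in (N). The mean vanishes under the condition
$$\int_\Omega\rho(0)\,dx=0,\qquad j:=\int f\sqrt\mu\;v\cdot n\,dv=0\ \text{ on }\partial\Omega.\tag{Z}$$

Let $Z(s)=(X(s),V(s))$ solve $\dot X=V$, $\dot V=E(s,X)$, $Z(t)=z=(x,v)$. Let $\tau$ be the least $s\ge0$ such that $X((s,t])\subset\Omega$. A *solution* is a Borel function $f$, bounded on compact time intervals, with the following property. For each $t$ and a.e. $z\in\mathcal O$, the function $F(s,Z(s))$ is absolutely continuous on $(\tau,t]$, has derivative $Q(F,F)$, and tends to the initial or inflow datum as $s\downarrow\tau$.

### Previous results

**Li and Wang [1]** treat (N), with $\kappa=(2\pi)^{3/2}$ in our normalization, for $-3<\gamma<0$ in uniformly convex domains. They assume the flux condition in (Z), and neutrality is implicit in their Neumann problem. They also assume $f_0=g(0)$ on $\Sigma_-$, and smallness of the data and of their derivatives. They obtain a unique solution on a given finite interval $[0,T]$, with a sub-exponential bound. Their proof needs data of size $\epsilon$ with $\sqrt\epsilon\,e^{CT^2}\ll1$ [1, §5], so the lifespan is of order $\sqrt{\log(1/\epsilon)}$.

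**Cao, Kim and Lee [2]** prove global well-posedness for hard spheres with diffuse reflection in convex domains. **Chen and Jin [3]** prove existence and exponential stability of stationary inflow solutions with a Dirichlet potential. They need hard spheres, strict convexity, small derivatives, and an external field with a strict sign at the wall.

In general domains, Mischler [4] constructs renormalized solutions, without uniqueness or rates. Without a field, Guo [5] treats hard potentials, and Deng and Duan [6] obtain exponential decay for soft potentials with inflow. In non-convex domains, field-free solutions can be discontinuous [7] but are BV [8]. I know of no previous uniqueness theorem for the coupled cutoff system in a general non-convex domain.

### New results

**Theorem 1 (bounded data).** There are $\epsilon_0,\lambda,c,C>0$, depending only on $\Omega,B,\kappa,\vartheta$, such that the following holds. If
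$$\epsilon:=\|wf_0\|_\infty+\sup_{t\ge0}\|wg(t)\|_\infty\le\epsilon_0,$$
then there is a solution $F\ge0$ on an interval $[0,T^*)$ with $T^*\ge c(1+\log(\epsilon_0/\epsilon))$. Suppose that one of the following holds:

- **(a)** the field is given by (D);
- **(b)** the field is given by (N), and either $\kappa\le\kappa_0(\Omega,B,\vartheta)$, or $\Omega=\ell\Omega_0$ with $\ell\le\ell_0(\Omega_0,B,\kappa,\vartheta)$;
- **(c)** the field is given by (N), and the solution satisfies (Z) on $[0,T^*)$.

Then $T^*=\infty$, and for all $t\ge0$,
$$\|wf(t)\|_\infty\le Ce^{-\lambda t}\|wf_0\|_\infty+C\sup_{0\le s\le t}e^{-\lambda(t-s)}\|wg(s)\|_\infty.\tag{1.2}$$

Fix $3<p<\infty$, $0\le\beta<1-1/p$ and $\vartheta'>0$. Call the data *$M$-regular* if
$$\|d^\beta\nabla_{x,v}f_0\|_{L^p(\mathcal O)}\le M,\qquad |g(P)-g(P')|\le Me^{-\vartheta'|v|^2}|P-P'|\tag{1.3}$$
for all $P=(t,x,v)$ and $P'=(t',x',v')$ in $[0,\infty)\times\Sigma_-$ with $|v-v'|\le2$. No compatibility between $f_0$ and $g$ is required.

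**Theorem 2 (regularity and uniqueness).** There is $\epsilon_1>0$, independent of $M$, such that the following holds. Let the data be $M$-regular, with
$$\epsilon:=\|wf_0\|_\infty+\sup_{t\ge0}(1+t)^4\|wg(t)\|_\infty\le\epsilon_M:=\frac{\epsilon_1}{\log(2+M)}.$$
Then Theorem 1 holds, with $\epsilon_M$ in place of $\epsilon_0$, for a solution with these further properties.

1. $\int_0^{T^*}(1+t)\|E(t)\|_{W^{1,\infty}}\,dt\le1/20$.
2. For $0<t<T^*$, $F(t)\in BV(\mathcal O)$ and $\rho(t)\in C^\alpha(\bar\Omega)$, where $\alpha=\min(\frac12,1-\frac3p)$.
3. Let $\tilde F$ be any solution on $[0,T]$, $T<T^*$, with the same inflow. It need not be small or regular. Then, for $t\le T$,
$$\|e^{|v|^2/8}(F-\tilde F)(t)\|_{L^1}\le C(T,M,\|\tilde f\|_\infty)\,\|e^{|v|^2/8}(F-\tilde F)(0)\|_{L^1}.\tag{1.4}$$
In particular, the solution is unique.

Case (c) is the setting of [1], and §7 checks that the data used there satisfy (1.3). In that setting the smallness threshold becomes independent of time. Convexity, the condition $f_0=g(0)$, the condition $\nabla_vf_0\in L^3$ and the restriction $\gamma<0$ are removed. Derivatives of the data may be as large as $e^{c/\epsilon}$.

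**Scope.** As in [1], (Z) is a condition on the solution, whereas (a) and (b) are unconditional. For (N) outside (b) and (c), only the logarithmic lifespan is proved. Uniqueness is not claimed for merely bounded data. The weighted Sobolev bounds of [1] are replaced by BV bounds, because our solutions can jump.

The proofs use two new ingredients. Lemma 5 makes Guo's $L^2$–$L^\infty$ method work for non-Lipschitz fields. Lemma 8 shows that the velocities whose trajectories leave $\Omega$ form a set with an interior cone property. This controls the jumps and replaces the kinetic weights of [1–3], which need convexity.

## 2. Preliminaries

### The field

We use the standard elliptic estimates
$$\|E[\rho]\|_{W^{1,q}}\le Cq\|\rho\|_q\ \ (2\le q<\infty),\qquad \|E[\rho]\|_{C^{1,\alpha}(\bar\Omega)}\le C\|\rho\|_{C^\alpha},\tag{2.1}$$
and $\|E[\rho]\|_q\le C_q\|\rho\|_1$ for $q<3/2$. In particular $\|E\|_\infty\le C\|\rho\|_4$, and $E$ is log-Lipschitz if $\rho$ is bounded.

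Suppose $\|\rho\|_\infty\le A$ and $\|\rho\|_{C^\alpha}\le N$. Averaging over balls of radius $r$ gives $\|\nabla E\|_\infty\le C(qr^{-3/q}A+r^\alpha N)$. Taking $r^{-\alpha}=e^2+N/A$ and $q=\log(1/r)$, we get
$$\|E\|_{W^{1,\infty}}\le CA\log(e+N/A).\tag{2.2}$$
We extend fields to $\mathbb R^3$ by reflection and a fixed cutoff. This preserves the $W^{1,q}$ and log-Lipschitz bounds up to constants.

### Trajectories

All fields below are bounded and log-Lipschitz in $x$, uniformly on compact time intervals. By Osgood's lemma their flows are unique and stable under $L^1_tL^\infty_x$ convergence of the field. By mollification the flows preserve Lebesgue measure.

Fix $\tilde d\in C^2_b(\mathbb R^3)$, equal to the signed distance near $\partial\Omega$, with $\Omega=\{\tilde d>0\}$.

**Lemma 3.** Almost every trajectory meets $\partial\Omega$ only transversally during $[0,T]$. For Borel $\varphi\ge0$,
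$$\int_{\mathbb R^6}\sum_{s\in(0,T):\,X(s)\in\partial\Omega}\varphi(s,Z(s))\,dz=\int_0^T\!\!\int_{\partial\Omega\times\mathbb R^3}\varphi\,|v\cdot n|.\tag{2.3}$$

*Proof.* Take a time grid of mesh $h$. A trajectory tangent to $\partial\Omega$ with speed at most $R$ has $|\tilde d(X)|\le C_Rh^2$ at some grid time. Such trajectories have measure $O(h^2\cdot h^{-1})$, hence measure zero.

Let $\varphi$ be continuous, with compact support in $\{v\cdot\nabla\tilde d\ne0\}$. Integrate $(2h)^{-1}1_{|\tilde d|<h}|v\cdot\nabla\tilde d|\varphi$ along trajectories, use measure preservation, and let $h\to0$. This gives (2.3) for such $\varphi$, and these functions determine both measures. ∎

Integrating along trajectories now gives Green's formula
$$\frac d{dt}\int_{\mathcal O}\Psi=\int_{\mathcal O}\mathcal T\Psi-\int_{\partial\Omega\times\mathbb R^3}\Psi\,v\cdot n.\tag{2.4}$$
We use it for $\Psi=f^2$ and for $f$ times a test function. Boundary values are limits along trajectories.

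### Collisions

The following is a form of Grad's estimate.

**Lemma 4.** Let $0<b<a$ and $|F|\le e^{-a|v|^2}$. Then
$$e^{b|v|^2}\big(|Q^+(F,U)|+|Q^+(U,F)|+|F\nu_U|\big)(v)\le\int k(v,\xi)\,e^{b|v+\xi|^2}|U(v+\xi)|\,d\xi,$$
where $k(v,\xi)\le\bar k(\xi)\in L^1(\mathbb R^3)$ and $\int k(v,\xi)\,d\xi\le C\langle v\rangle^{-1}$.

*Proof.* Put $\sigma=(1-\gamma)/2\in[0,2)$. Write $v'=v+\xi$ and $v_*'=v+y$, with $y\perp\xi$. Then $dv_*d\omega=2|\xi|^{-2}d\xi\,dy$, so
$$B\,dv_*d\omega\le C(|\xi||y|)^{-\sigma}|\xi|^{-1}d\xi\,dy.$$
The measure $|\xi|^{-1}d\xi\,dy$ is $\delta(\xi\cdot y)$ on $\mathbb R^6$, so this bound is symmetric in $\xi$ and $y$. With $\hat\xi=\xi/|\xi|$,
$$\int_{\xi^\perp}|y|^{-\sigma}e^{-a|v+y|^2}dy\le Ce^{-a(v\cdot\hat\xi)^2}.$$
The form $a(v\cdot\hat\xi)^2+2b(v\cdot\hat\xi)|\xi|+b|\xi|^2$ is positive definite. Both gain terms therefore have kernel at most
$$k=C|\xi|^{-1-\sigma}e^{-c|\xi|^2-c(v\cdot\hat\xi)^2}.$$
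The last term has kernel $C|\xi|^\gamma e^{-(a-b)|v|^2-b|v+\xi|^2}$, which obeys the same bound because $\gamma\ge-1-\sigma$. Polar coordinates give the stated properties. ∎

The equation for $f$ is
$$\mathcal Tf-\tfrac12v\cdot E\,f+Lf=E\cdot v\sqrt\mu+\Gamma(f,f).\tag{2.5}$$
Here $\Gamma(f_1,f_2)=\mu^{-1/2}Q(\sqrt\mu f_1,\sqrt\mu f_2)$, and $L=\nu-K$ is the linearized operator, with $\nu=\nu_\mu\sim\langle v\rangle^\gamma$. Conservation of energy in collisions gives
$$|w\Gamma(f_1,f_2)|\le C\langle v\rangle\|wf_1\|_\infty\|wf_2\|_\infty.$$
Lemma 4, with $a=\frac12$ and $b=\frac14+\vartheta$, bounds the kernel of $wKw^{-1}$.

Let $\mathbf P$ be the orthogonal projection onto $\ker L=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$, and let $\|f\|_\nu=\|\nu^{1/2}f\|_2$. We use the classical bounds (see [9] for soft potentials)
$$|\langle Lf,f'\rangle|\le C\|f\|_\nu\|f'\|_\nu,\qquad \langle Lf,f\rangle\ge c\|f-\mathbf Pf\|_\nu^2.$$

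### A weight that produces damping

Following [6], let $\zeta=x\cdot v/\langle v\rangle$. On $\mathcal O$ it is bounded, and
$$\mathcal T\zeta=|v|^2/\langle v\rangle+O(|E|).\tag{2.6}$$
Put $W=we^{-\zeta}\sim w$ and $h=Wf$. Then
$$\mathcal Th+\tilde\nu h=W\big(Kf+E\cdot v\sqrt\mu+\Gamma(f,f)\big),\qquad \tilde\nu=\nu+\mathcal T\zeta-(\tfrac12+2\vartheta)v\cdot E.\tag{2.7}$$
If $\|E\|_\infty$ is small, then $\tilde\nu\ge\nu_0\langle v\rangle$ for a fixed $\nu_0>0$, for every $\gamma$.

## 3. A priori decay

**Lemma 5.** Suppose $\sup_s\|\nabla E(s)\|_{L^4(\mathbb R^3)}\le\delta$, and let $R\ge1$. For every $x$, every bounded Borel $\varphi\ge0$, and $0<t-s\le R$,
$$\int_{|v|\le R}\varphi(X(s;t,x,v))\,dv\le C_R\,\delta\sup\varphi+8(t-s)^{-3}\|\varphi\|_1.$$

*Proof.* We combine a stopping time with maximal functions along trajectories, as used by Crippa and De Lellis [10].

It suffices to treat $\varphi\in C_c$, by approximation in $L^1$ of the sum of Lebesgue measure and the image measure. By stability of the flow we may then mollify $E$ in $x$. The maximal function of $|\nabla E|$ gives a bounded $H$ with
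$$|E(s,x)-E(s,x')|\le|x-x'|\,(H(s,x)+H(s,x')),\qquad\|H(s)\|_4\le C\delta.$$
Write $X_v(s)=X(s;t,x,v)$, and set
$$\mathcal G_s=\Big\{|v|\le R:\int_s^tH(r,X_v(r))\,dr\le\frac1{8R}\Big\}.$$
For $v,v'\in\mathcal G_s$, let $Y=X_v-X_{v'}$ and $S=\sup_{s\le r<t}|Y(r)|/(t-r)$. Integrating the equation for $Y$ twice gives
$$|Y(r)+(t-r)(v-v')|\le(t-r)\,SR\cdot\frac2{8R}=\frac{(t-r)S}4.$$
Hence $S\le\frac43|v-v'|$, and $|Y(s)|\ge\frac12(t-s)|v-v'|$. Consequently
$$\int_{\mathcal G_s}\varphi(X_v(s))\,dv\le8(t-s)^{-3}\|\varphi\|_1\tag{3.1}$$
for all Borel $\varphi\ge0$.

If $|v|\le R$ and $v\notin\mathcal G_s$, then $\int_s^t1_{\mathcal G_r}(v)H(r,X_v(r))\,dr=1/(8R)$. Integrate this in $v$, and use Hölder's inequality and (3.1) with $\varphi=H^4$:
$$|B_R\setminus\mathcal G_s|\le C_R\,\delta\int_s^t(t-r)^{-3/4}dr\le C_R\,\delta.\qquad∎$$

In the rest of this section, $f$ solves the coupled system on $[0,T]$ and $y(t):=\|wf(t)\|_\infty\le\delta_0\le1$. For $0\le\lambda\le\nu_0/2$ put
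$$\mathcal N=\sup_{[0,T]}e^{\lambda s}y(s),\qquad\mathcal Y=\sup_{[0,T]}e^{\lambda s}\|f(s)\|_2,\qquad\mathcal B=\|wf_0\|_\infty+\sup_{[0,T]}e^{\lambda s}\|wg(s)\|_\infty.$$

**Proposition 6.** If $\delta_0$ is small, then $\mathcal N\le C(\mathcal B+\mathcal Y)$. Neither $\delta_0$ nor $C$ depends on $T$ or $\lambda$.

*Proof.* We follow the double iteration of [5]. Duhamel's formula for (2.7) gives
$$e^{\lambda t}|wf(t,z)|\le C\mathcal B+C\delta_0\mathcal N+C\int_\tau^te^{-\nu_0(t-s)/2}e^{\lambda s}\Big(\|E(s)\|_\infty+\int k(V,\xi)|wf|(s,X,V+\xi)\,d\xi\Big)ds.$$
The factor $\langle V\rangle$ from $\Gamma$ is absorbed by the damping.

Fix $\eta>0$. We have $\|E\|_\infty\le C\|\rho\|_4\le\eta y+C_\eta\|f\|_2$. By Lemma 4, the integral of $k(v,\cdot)$ outside $\{|v+\xi|\le R,\ Ck\le R\}$ tends to zero as $R\to\infty$, uniformly in $v$. The times with $t-s\notin[1/R,R]$ also contribute $o(1)\mathcal N$. So for some $R=R(\eta)\ge1$,
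$$e^{\lambda t}|wf(t,z)|\le C\mathcal B+(\eta+C\delta_0)\mathcal N+C_\eta\mathcal Y+R\int_{\{s\ge0:\ 1/R\le t-s\le R\}}m_R(s,X(s))\,ds,\tag{3.2}$$
where $m_R(s,x)=1_\Omega\,e^{\lambda s}\int_{|v|\le R}|wf|\,dv$. Note that $\|m_R(s)\|_\infty\le C_R\mathcal N$ and $\|m_R(s)\|_1\le C_R\mathcal Y$.

First take $\eta=1/4$ and $R_1=R(1/4)$. For small $\delta_0$,
$$\mathcal N\le C(\mathcal B+\mathcal Y)+2R_1^2\sup_s\|m_{R_1}(s)\|_\infty.$$
Next integrate (3.2), with general $\eta$, over $|v|\le R_1$. Lemma 5 gives
$$\|m_{R_1}(t)\|_\infty\le C_\eta(\mathcal B+\mathcal Y)+(|B_{R_1}|\eta+C_\eta\delta_0)\mathcal N.$$
Choose $\eta$ small, and then $\delta_0$ small. ∎

**Proposition 7.** Assume (a), or (b), or (N) with (Z) on $[0,T]$. There are $\delta_0,\lambda,C>0$, independent of $T$, for which (1.2) holds on $[0,T]$.

*Proof.* Unmarked norms are $L^2$ norms. Put
$$\mathcal D^2=\|f-\mathbf Pf\|_\nu^2+\int_{\partial\Omega\times\mathbb R^3}f^2|v\cdot n|+y^4,\qquad\mathbf Pf=\Big(\rho+u\cdot v+\theta\,\frac{|v|^2-3}2\Big)\sqrt\mu.$$

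*Step 1: energy.* By (2.4), $\langle\partial_t\rho,\varphi\rangle=\int_\Omega u\cdot\nabla\varphi-\int_{\partial\Omega}j\varphi$ for $\varphi\in H^1(\Omega)$. Hence, for both (D) and (N),
$$\frac1{2\kappa}\frac d{dt}\|E\|^2=\langle\partial_t\rho,\phi\rangle=-\int_\Omega E\cdot u-\int_{\partial\Omega}\phi j.$$
Add the identity (2.4) for $f^2/2$. The terms $\int E\cdot u$ cancel, and the nonlinear terms are $O(y^3)$. So $\mathcal E_0=\frac12\|f\|^2+\frac1{2\kappa}\|E\|^2$ satisfies
$$\dot{\mathcal E}_0+c\mathcal D^2\le C(\|wg\|_\infty^2+y^3)+\Big|\int_{\partial\Omega}\phi j\Big|.\tag{3.3}$$

*Step 2: the fluid part.* We use elliptic test functions, as in [11]. Define
$$A=\int\Big(v\otimes v-\frac{|v|^2}3\mathrm{Id}\Big)f\sqrt\mu\,dv,\qquad q=\int v\,\frac{|v|^2-5}2\,f\sqrt\mu\,dv.$$
Both vanish on $\mathbf Pf$, so $\|A\|+\|q\|\le C\mathcal D$. For a polynomial $\pi(v)$ and $\varphi\in H^1(\Omega)$, (2.4) and the trace theorem give
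$$\Big\langle\partial_t\!\int\pi f\sqrt\mu\,dv,\varphi\Big\rangle=\iint(v\cdot\nabla\varphi)\,\pi\sqrt\mu\,\mathbf Pf+\iint\varphi\,E\cdot v\,\pi\mu+O(\mathcal D\|\varphi\|_{H^1}).$$
Computing the Gaussian moments, we obtain, up to errors of this form,
$$\langle\partial_tq,\Phi\rangle\simeq\tfrac52\int\theta\operatorname{div}\Phi,\qquad\langle\partial_tu,\Phi\rangle\simeq\int(\rho+\theta)\operatorname{div}\Phi+\int E\cdot\Phi,$$
$$\langle\partial_tA,\nabla\Phi\rangle\simeq\int u\cdot(\Delta\Phi+\tfrac13\nabla\operatorname{div}\Phi).$$

Solve, in $H^2\cap H_0^1$,
$$-\Delta\varphi_\rho=\rho,\qquad-\Delta\varphi_u-\tfrac13\nabla\operatorname{div}\varphi_u=u,\qquad-\Delta\varphi_\theta=\theta.$$
The $H^2$ norms are at most $C\|\mathbf Pf\|$. The moment equations tested on $H_0^1$ give
$$\|\partial_t\nabla\varphi_\rho\|\le\|u\|,\qquad\|\partial_t\nabla\varphi_u\|+\|\partial_t\nabla\varphi_\theta\|\le C(\|\mathbf Pf\|+\mathcal D).$$
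The moments lie in $L^\infty_tL^2\cap W^{1,\infty}_t(H^1)^*$, and the gradients of the potentials lie in $L^\infty_tH^1\cap W_t^{1,\infty}L^2$. So the product rule applies. With $\mathcal R=C\mathcal D(\|\mathbf Pf\|+\mathcal D)$,
$$\frac d{dt}\int q\cdot\nabla\varphi_\theta\le-\tfrac52\|\theta\|^2+\mathcal R,\qquad\frac d{dt}\int A:\nabla\varphi_u\le-\|u\|^2+\mathcal R,$$
$$\frac d{dt}\int u\cdot\nabla\varphi_\rho\le-\|\rho\|^2+\|\rho\|\|\theta\|+\|u\|^2+\int E\cdot\nabla\varphi_\rho+\mathcal R.$$
Let $I$ be the sum of the first two functionals and half the third. Then $|I|\le C\|f\|^2$, and
$$\dot I+c\|\mathbf Pf\|^2\le C\mathcal D^2+\tfrac12\int E\cdot\nabla\varphi_\rho.\tag{3.4}$$

*Step 3: the two field terms.* In case (a), $\phi=0$ on $\partial\Omega$. Under (Z), $j=0$ and $\bar\rho\equiv0$. In both cases
$$\int_{\partial\Omega}\phi j=0,\qquad\int E\cdot\nabla\varphi_\rho=-\kappa\|\nabla\varphi_\rho\|^2\le0.$$
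In case (b), these terms are at most $C\kappa\|\rho\|\mathcal D$ and $C\kappa\|\rho\|^2$. The constants in (3.3) and (3.4) are uniform for $\kappa\le1$, so both terms are absorbed when $\kappa$ is small. Thus, for a small fixed $\eta_1$, the functional $\mathcal E=\mathcal E_0+\eta_1I\sim\|f\|^2$ satisfies
$$\dot{\mathcal E}+c\|f\|_\nu^2\le C(\|wg\|_\infty^2+y^3).\tag{3.5}$$

If $\Omega=\ell\Omega_0$, rescale $t$ and $x$ by $\ell\le1$. This gives the system on $\Omega_0$ with kernel $\ell B$ and coupling $\ell^2\kappa$. The dissipation in (3.3) is then at least $c\ell\mathcal D^2$, while (3.4) is uniform in $\ell$. Take $\eta_1$ to be a small multiple of $\ell$. The total dissipation $c\ell(\mathcal D^2+\|\mathbf Pf\|^2)$ absorbs the field terms, whose coefficients are $O(\ell^2\kappa)$. So (3.5) holds for small $\ell$ as well.

*Step 4: conclusion.* Splitting at $|v|=R$ gives $\mathcal E\le C_R\|f\|_\nu^2+Ce^{-\vartheta R^2}y^2$. So for some $\lambda_R>0$,
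$$\dot{\mathcal E}+\lambda_R\mathcal E\le C\lambda_Re^{-\vartheta R^2}y^2+C(\|wg\|_\infty^2+y^3).$$
For $\lambda=\min(\lambda_R/4,\nu_0/2)$, integration yields
$$\mathcal Y^2\le C_R\mathcal B^2+(Ce^{-\vartheta R^2}+C_R\delta_0)\mathcal N^2,$$
with $C$ independent of $R$. Insert this in Proposition 6. Choose $R$ large and then $\delta_0$ small. We get $\mathcal N\le C\mathcal B$. Applied on each $[0,t]$, this is (1.2). ∎

## 4. Proof of Theorem 1

### One time step

Let $J=[t_0,t_0+T_0]$. Suppose $F(t_0)\ge0$, and that $\|h(t_0)\|_\infty$ and $\sup_J\|Wg\|_\infty$ are at most $r$. We claim that, for fixed small $T_0\le1$ and $r_0$, and any $r\le r_0$, there is a solution $F\ge0$ on $J$ with $\|h\|_\infty\le2r$.

Choose $C_1$ so that $|h|\le2r$ implies $|\rho|\le C_1r$. Let
$$\mathcal C=\{\varrho\in L^2(J\times\Omega):|\varrho|\le C_1r\}.$$
For $\varrho\in\mathcal C$, use the prescribed field $E[\varrho]$ everywhere in (2.7). On the ball $\sup|h|\le2r$ of Borel functions, the Duhamel map is bounded by $r+CT_0r+Cr^2$ and has Lipschitz constant $C(T_0+r)$. So it has a unique fixed point. This solves (1.1) with the prescribed field. Call its density $\mathcal S\varrho$; it belongs to $\mathcal C$.

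*Positivity.* For small $r$ we have $\nu_F\ge(1-Cr)\nu\ge0$. Hence, along trajectories, the negative part $F^-$ satisfies
$$\mathcal TF^-\le Q^+(F^-,|F|)+Q^+(|F|,F^-).$$
The weight $m=e^{|v|^2/4-\zeta}$ satisfies $\mathcal Tm\le Cm$ when $|E|\le1$, by (2.6). Apply Lemma 4 with $a=\frac14+\vartheta$ and $b=\frac14$. It gives $\|mF^-(t)\|_\infty\le C\int_{t_0}^t\|mF^-\|_\infty$, so $F\ge0$.

*Continuity of $\mathcal S$.* If $\varrho_i\to\varrho$ in $\mathcal C$, the fields converge in $L^1_tL^\infty_x$, so the flows converge. By transversality, for each $t$ the entry times and points converge for a.e. $z$. The flows preserve measure. By (2.3), the entry maps send Lebesgue measure to measures bounded by $|v\cdot n|\,ds\,dS\,dv$. Approximation by continuous functions therefore shows that bounded Borel functions, composed with these maps, converge locally in measure.

By induction and dominated convergence, each Picard iterate converges locally in measure, at each time, as $i\to\infty$. The contraction is uniform in $i$. Hence $\mathcal S\varrho_i\to\mathcal S\varrho$ in $L^2$.

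*Compactness.* We have $(\partial_t+v\cdot\nabla_x)F=Q(F,F)-\operatorname{div}_v(EF)$, with $F$, $Q(F,F)$ and $EF$ bounded in $L^2$. In this situation the averaging lemma of DiPerna and Lions [12] bounds $\int F\varphi(v)\,dv$ in $H^{1/4}_{\rm loc}$ in $(t,x)$, for each $\varphi\in C_c^\infty$. Together with the uniform Gaussian bound, this makes $\mathcal S(\mathcal C)$ relatively compact in $L^2$.

Schauder's theorem now proves the claim.

### Continuation

We allow a time profile $\varpi$, for later use. Here $\varpi\equiv1$; in §6, $\varpi(t)=(1+t)^{-4}$. Thus $\|wg(t)\|_\infty\le\epsilon\varpi(t)$.

Fix $\delta\le r_0$ so small that $\|h\|_\infty\le2\delta$ implies $\|wf\|_\infty\le\delta_0$. Put $\epsilon_0=\delta/C_2$, with $C_2$ large. Let $t_i=iT_0$ and
$$r^{(i)}=\max\Big(\|h(t_i)\|_\infty,\ \sup_{[t_i,t_{i+1}]}\|Wg\|_\infty\Big).$$
Perform the step on $[t_i,t_{i+1}]$ as long as $r^{(i)}\le\delta\varpi(t_i)$. Let $T^*$ be the first $t_i$ at which this fails, or $\infty$ if it never fails.

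We have $r^{(i)}\le C2^i\epsilon$ and $\varpi(t_i)\ge16^{-i}$. So failure requires $i\ge1$ and $32^i>\epsilon_0/\epsilon$. This proves the lower bound on $T^*$.

In cases (a)–(c), suppose $T^*=t_i<\infty$. Proposition 7 on $[0,t_i]$ gives $r^{(i)}\le C\epsilon\varpi(t_i)\le\delta\varpi(t_i)$, a contradiction. So $T^*=\infty$, and Proposition 7 gives (1.2). ∎

## 5. Regularity without convexity

The next lemma rests on the classical fact that an interior cone condition controls perimeter. The point is that this condition survives arbitrary unions.

**Lemma 8.** Let $\Lambda\ge1$. Let $\Psi_r:\mathbb R^3\to\mathbb R^3$ be a family of maps such that, for some real $l_r$ with $0<|l_r|\le\Lambda$,
$$|\Psi_r(a)-\Psi_r(a')-l_r(a-a')|\le\tfrac1{10}|l_r||a-a'|.$$
Suppose $\mathcal A=\bigcup_r\Psi_r^{-1}(\mathbb R^3\setminus\Omega)$ is closed. Then, for every unit ball $B_1$ and every $\delta>0$,
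$$|\{a\in B_1\setminus\mathcal A:\operatorname{dist}(a,\mathcal A)\le\delta\}|\le C_\Omega\Lambda\delta.$$

*Proof.* Since $\partial\Omega$ is compact and $C^2$, there are $s_0\in(0,1]$ and a finite symmetric set of unit vectors with the following property. For each $y\notin\Omega$, one of these vectors $e'$ satisfies $\bar B(y+se',s/2)\cap\Omega=\emptyset$ for $0<s\le s_0$. Near the boundary, take $e'$ close to the outer normal.

Let $a\in\mathcal A$, with $y=\Psi_r(a)\notin\Omega$. Put $e=\operatorname{sgn}(l_r)e'$ and $s_1=s_0/\Lambda$. If $|a'-a-se|\le s/4$, then
$$\big|\Psi_r(a')-y-|l_r|se'\big|\le|l_r|\big(\tfrac14+\tfrac18\big)s.$$
Thus $\bar B(a+se,s/4)\subset\mathcal A$ for $0<s\le s_1$.

We may assume $4\delta<s_1$. By the last inclusion, the set to be estimated is covered by the finitely many sets
$$S_e=\{a\notin\mathcal A:\ a+se\in\mathcal A\text{ for all }s\in[4\delta,s_1]\}.$$
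Two points of $S_e$ on a line parallel to $e$ cannot have distance in $[4\delta,s_1]$. So each segment of length $s_1$ in that direction meets $S_e$ in length at most $4\delta$. Fubini's theorem finishes the proof. ∎

**Proposition 9.** Let $E$ be a prescribed field on $[0,T]$ with $|E|\le1$ and
$$\int_0^T(1+s)\|E(s)\|_{W^{1,\infty}(\mathbb R^3)}\,ds\le\tfrac1{20}.\tag{5.1}$$
Let $F\ge0$ solve (1.1) with $M$-regular data, and suppose $|wf|,|wg|\le1$. Put $N(t)=C(1+M)e^{Ct}$, with a large $C$ independent of $T$, $M$ and $E$. Then, for $0<t\le T$ and continuous $\varphi\ge0$,
$$\|\rho(t)\|_{C^\alpha}\le N(t)\,t^{-1},\tag{5.2}$$
$$\int_{\mathcal O}\varphi(x)e^{|v|^2/8}\,|\nabla_vF(t)|\le N(t)\,t^{-\beta}\|\varphi\|_{L^{p'}(\Omega)},\qquad\int_{\mathcal O}|\nabla_xF(t)|\le N(t)\,t^{-\beta}.\tag{5.3}$$
The gradients in (5.3) are measures.

*Proof.* Fix $t$, and put $\psi(v)=e^{-|v|}$.

**Step 1: kicked trajectories.** A *kick sequence* consists of times $t>s_1>\dots>s_i>0$ and vectors $\xi_1,\dots,\xi_i$, with $i\ge0$. The associated trajectory $Z$ runs backward from $Z(t)=z$ in $\mathbb R^6$. It follows the flow, except that $\xi_l$ is added to its velocity at time $s_l$. Each map $z\mapsto Z(s)$ preserves measure.

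Let $Z,Z'$ start from $z,z'$ and have the same kicks. The kicks cancel in $Y=X-X'$, so
$$Y(s)=x-x'-(t-s)(v-v')+\int_s^t(r-s)\,[E(r,X)-E(r,X')]\,dr.$$
By (5.1), the integral is at most $\frac1{20}\sup_{[s,t]}|Y|$. Therefore
$$|Y(s)-(x-x')+(t-s)(v-v')|\le\tfrac1{10}\big(|x-x'|+(t-s)|v-v'|\big),\tag{5.4}$$
and
$$|Z(s)-Z'(s)|\le D:=3(1+t)|z-z'|.$$
In particular, for $s<t$, the map $v\mapsto X(s)$ is a bijection of $\mathbb R^3$. Its inverse has Lipschitz constant at most $\frac{10}{9(t-s)}$. These bounds are uniform in the kicks.

Let $\chi_s(z)$ be the indicator of $X([s,t])\subset\Omega$, and write $\chi_s'=\chi_s(z')$.

**Step 2: the initial datum.** Since $\beta p'<1$, every ball satisfies $\int_{B_r}d^{-\beta p'}\le Cr^{3-\beta p'}$. It follows that $d^{-\beta p'}$ is an $A_1$ weight, so $d^{\beta p}$ is an $A_p$ weight on $\mathbb R^6$. By Muckenhoupt's theorem [13], the maximal operator is bounded on $L^p(d^{\beta p})$.

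Extend $f_0$ by reflection and cutoff in $x$. Let $H$ be a suitable multiple of the maximal function of its gradient. Then, off a null set,
$$|f_0(z)-f_0(z')|\le|z-z'|\,(H(z)+H(z')),\qquad\|d^\beta H\|_p\le C(1+M).$$
The map $v\mapsto X(0)$ sends a unit ball into a ball of radius $2t$. Changing variables on unit balls gives $\int\psi^{p'}d(X(0))^{-\beta p'}dv\le Ct^{-\beta p'}$. Hölder's inequality in $v$ and measure preservation now yield
$$\Big\|\int\psi(v)H(Z(0))\,dv\Big\|_{L^p_x}\le C(1+M)\,t^{-\beta},\tag{5.5}$$
uniformly in the kicks.

**Step 3: a two-point inequality.** With $m=e^{|v|^2/4-\zeta}$, put
$$\Delta(s,z,z')=m(z)\,|F(s,z)-F(s,z')|.$$
This is bounded when $|v-v'|\le1$. Assume $D\le1$, and first consider trajectories without kicks. Let $\tau,\tau'$ be their entry times, and let $\sigma=\max(\tau,\tau')$.

At time $s$, put $F_1=F(s,X,\cdot)$ and $F_2=F(s,X',\cdot+V'-V)$. Both are bounded by $Ce^{-(1/4+\vartheta/2)|\cdot|^2}$. Since $Q$ commutes with velocity translations, the derivative of $F(s,Z)-F(s,Z')$ is the value at $V$ of
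$$Q^+(F_1-F_2,F_1)+Q^+(F_2,F_1-F_2)-F_2\nu_{F_1-F_2}-(F_1-F_2)\nu_{F_1}.$$
The last term decreases the absolute value. Lemma 4 and $\mathcal Tm\le Cm$ give, for a fixed $\bar k\in L^1$ and with $\boldsymbol\xi=(0,\xi)$,
$$e^{-Ct}\Delta(t,z,z')\le\Delta(\sigma,Z(\sigma),Z'(\sigma))+\int_\sigma^t\!\!\int\bar k(\xi)\,e^{-Cs}\Delta(s,Z(s)+\boldsymbol\xi,Z'(s)+\boldsymbol\xi)\,d\xi\,ds.\tag{5.6}$$

The first term on the right is at most $C\Theta$, where
$$\Theta=D\,\big(H(Z(0))+H(Z'(0))\big)+(1+M)\Big(D+|\chi_0-\chi_0'|+\int_0^t|\chi_s-\chi_s'|\,ds\Big).$$
There are three cases to check.

- If $\chi_0=\chi_0'=1$, use Step 2 and $F_0=\mu+\sqrt\mu f_0$.
- If $\chi_0\ne\chi_0'$, use the boundedness of $\Delta$.
- If $\chi_0=\chi_0'=0$, both trajectories enter through $\Sigma_-$. All their velocities lie within distance $2$ of each other. Their entry points in $(s,x,v)$ differ by at most $C(D+\langle V\rangle|\tau-\tau'|)$. Compare the inflow values by (1.3). Between $\tau$ and $\tau'$ use $|Q(F,F)|\le C\langle v\rangle e^{-(1/4+\vartheta)|v|^2}$. The spare Gaussian factors absorb the velocity shifts and $\langle V\rangle$. This gives $C(1+M)(D+|\tau-\tau'|)$, and $|\tau-\tau'|=\int_0^t|\chi_s-\chi_s'|\,ds$.

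Now iterate (5.6). Each iteration adds one kick. The term with $i$ kicks occurs only if both kicked trajectories stay in $\Omega$ on $[s_i,t]$. In that case the indicators of their last legs agree with $\chi_s,\chi_s'$. The remainder after $i$ iterations is $O((Ct)^i/i!)$. Thus
$$\Delta(t,z,z')\le Ce^{Ct}\int\Theta\,d\Pi,\qquad d\Pi=\sum_{i\ge0}\prod_{l=1}^i\bar k(\xi_l)\,d\xi_l\,ds_l,\tag{5.7}$$
where $\Theta$ is evaluated on the kicked trajectories. By measure preservation and Fubini's theorem, (5.7) holds whenever $D\le1$ and both $z$ and $z'$ lie outside one null set.

The mass of $\Pi$ is $e^{\|\bar k\|_1t}$. The sequences with a kick in $[t-\delta,t]$ have mass at most $C\delta e^{Ct}$. By (5.5), the function
$$\mathcal H(x)=\iint\psi(v)H(Z(0))\,dv\,d\Pi$$
satisfies $\|\mathcal H\|_p\le C(1+M)e^{Ct}t^{-\beta}$.

**Step 4: proof of (5.3).** Fix $x\in\Omega$, $s$ and the kicks. The closed set $\{v:\chi_s(x,v)=0\}$ has the form required in Lemma 8. Indeed, take $\Psi_r(v)=X(r)$ and $l_r=-(t-r)$ for $s\le r<t$, and use (5.4). Summing over unit balls, we get for $|e|\le1$
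$$\int\psi(v)\,|\chi_s(x,v+e)-\chi_s(x,v)|\,dv\le C(1+t)|e|.$$
Since $e^{|v|^2/8}\le C\psi m$, (5.7) gives, for small $e\in\mathbb R^3$,
$$\Big\|\int e^{|v|^2/8}|F(t,x,v+e)-F(t,x,v)|\,dv\Big\|_{L^p(\Omega)}\le C(1+M)e^{Ct}t^{-\beta}|e|.$$
Divide by $|e|$ and let $e\to0$. Lower semicontinuity gives the first bound in (5.3).

For the second bound, fix $v$ and apply Lemma 8 to $\Psi_r(x)=X(r)$, with $l_r=1$. Then integrate (5.7), with $z'=(x+e,v)$, against $\psi\,dx\,dv$ over $x,x+e\in\Omega$.

**Step 5: proof of (5.2).** Take $z=(x,v)$ and $z'=(x',v)$ with $D\le1$. Put $\delta=|x-x'|^{1/2}$. Suppose that $s\le t-\delta$ and that there is no kick in $[t-\delta,t]$. Define
$$\mathcal A(x)=\{v:X(r;t,x,v)\notin\Omega\text{ for some }r\in[s,t-\delta]\}.$$
By Step 1, for $r\le t-\delta$ we have $X(r;t,x',v)=X(r;t,x,v'')$ for some $v''$ with $|v''-v|\le2|x-x'|/\delta=2\delta$. So each of $\mathcal A(x)$, $\mathcal A(x')$ lies within distance $2\delta$ of the other. By Lemma 8, their symmetric difference has $\psi\,dv$-measure at most $C(1+t)\delta$.

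If $v\notin\mathcal A(x)$ but $\chi_s(x,v)=0$, the trajectory is in $\Omega$ at times $t-\delta$ and $t$, and outside $\Omega$ at some time between. So $\tilde d(X(\cdot))$ has an interior minimum there. This forces
$$d(x)\le C\delta\langle v\rangle,\qquad|v\cdot\nabla\tilde d(x)|\le C\delta\langle v\rangle^2.$$
Such $v$ have $\psi\,dv$-measure at most $C\delta$. Near the boundary this follows from $|\nabla\tilde d|=1$. Away from the boundary it follows from $\langle v\rangle\ge c/\delta$. The same holds for $x'$, and hence
$$\int\psi\,|\chi_s-\chi_s'|\,dv\le C(1+t)\delta.$$

The excluded kick sequences, and the times $s>t-\delta$ in the integral in $\Theta$, contribute at most $C\delta e^{Ct}$. If $t<\delta$, bound $|\chi_0-\chi_0'|$ by $\delta/t$. Integrating (5.7) in $v$, we obtain for a.e. $x,x'$
$$|\rho(t,x)-\rho(t,x')|\le Ce^{Ct}\Big((1+M)\,t^{-1}|x-x'|^{1/2}+|x-x'|\,(\mathcal H(x)+\mathcal H(x'))\Big).$$
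For $D>1$ this is trivial, since $\rho$ is bounded. The mean oscillation of $\rho(t)$ on $\Omega\cap B_r$, for balls centred in $\Omega$, is therefore at most
$$Ce^{Ct}\big((1+M)t^{-1}r^{1/2}+r^{1-3/p}\|\mathcal H\|_p\big).$$
Campanato's characterization of Hölder spaces gives (5.2). ∎

## 6. Proof of Theorem 2

### Construction

Repeat §4 with $\varpi(t)=(1+t)^{-4}$ and $\delta=c_*/\log(2+M)$, where $c_*$ is small. At each step add to $\mathcal C$ the closed convex constraint
$$\|\varrho(t)\|_{C^\alpha}\le N(t)/t\quad\text{for a.e. }t.$$
Join any $\varrho$ in this set to the densities from the earlier steps. The joined density satisfies the same constraint, and $\|\varrho(t)\|_\infty\le C\delta(1+t)^{-4}$. By (2.2), its field satisfies
$$\int(1+t)\|E\|_{W^{1,\infty}}dt\le C\delta\int_0^\infty\frac{\log(2+M)+\log\frac1\delta+t+|\log t|}{(1+t)^3}\,dt\le C\Big(c_*+\delta\log\frac1\delta\Big).$$
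For small $c_*$ this is at most $1/20$, uniformly in $M$.

Proposition 9, applied from time zero, shows that $\mathcal S$ preserves the new constraint. So the construction and the continuation argument of §4 go through, with $\epsilon_1=c_*/C_2$. Properties 1 and 2 follow.

### Stability

Let $U=F-\tilde F$, and let $\tilde{\mathcal T}$ be the transport operator with field $\tilde E$. In the sense of distributions in $(0,T)\times\mathcal O$,
$$\tilde{\mathcal T}U+\nu_FU=S-(E-\tilde E)\cdot\nabla_vF,\qquad S=Q^+(U,F)+Q^+(\tilde F,U)-\tilde F\nu_U.$$
By (5.3), the right side is a measure.

Mollify in $(x,v)$. Since $U$ is bounded and $\tilde E\in L^\infty_tW^{1,4}_x$, the commutator with $\tilde{\mathcal T}$ tends to zero in $L^1_{\rm loc}$, by the DiPerna–Lions lemma [14]. Multiply by the sign of the mollified $U$, use $\nu_F\ge0$, and pass to the limit:
$$\tilde{\mathcal T}|U|\le|S|+|E-\tilde E|\,|\nabla_vF|.\tag{6.1}$$

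Let $m_1=e^{|v|^2/8-\Lambda\zeta}$, with $\Lambda=1+\|\tilde E\|_\infty$. By (2.6), $\tilde{\mathcal T}m_1\le Cm_1$. Lemma 4, with $a=\frac14$ and $b=\frac18$, gives $\|m_1S\|_1\le C\|m_1U\|_1$. Since $p'<3/2$, (5.3) gives
$$\int m_1|E-\tilde E|\,|\nabla_vF|\le CN(t)t^{-\beta}\|E-\tilde E\|_{p'}\le CN(t)t^{-\beta}\|m_1U\|_1.$$

Test (6.1) with $m_1\min(1,(d/r-1)_+)$. Gaussian decay justifies this at large velocities. The cutoff produces a term bounded by
$$\frac1r\int_0^T\!\!\int_{\{r<d<2r\}}\int(v\cdot\nabla d)_+\,m_1|U|.\tag{6.2}$$
Fix $R$, and consider the region $t\ge1/R$, $|v|\le R$, $v\cdot\nabla d\ge1/R$. For small $r$, the backward trajectories of both fields reach $\Sigma_-$ within time $C_Rr$. The two solutions have the same Lipschitz inflow, so $|U|\le C_Rr$ in this region. The rest of (6.2) is $O(1/R)$, uniformly in $r$. Hence (6.2) tends to zero as $r\to0$.

The formula along trajectories shows that both solutions are continuous in time with values in $L^1(m_1)$. We conclude that
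$$\|m_1U(t)\|_1\le\|m_1U(0)\|_1+C\int_0^t(1+N(s)s^{-\beta})\,\|m_1U(s)\|_1\,ds.$$
Since $\beta<1$, Gronwall's inequality gives (1.4). ∎

## 7. The data of Li and Wang

In [1], $\Omega$ is convex and $\mathfrak a^\beta\nabla f_0\in L^p$, with $p>3$ and $\beta<2/3<1-1/p$. Their kinetic weight $\mathfrak a$ at time zero equals $1$ unless the backward trajectory reaches the boundary, at $(x_b,v_b)$, within time $1$. In that case $\mathfrak a\ge\min(1,|n(x_b)\cdot v_b|)$. The field defining this trajectory is Lipschitz and tangent to $\partial\Omega$.

In a convex domain, $d(x)=\min_{\bar x\in\partial\Omega}(\bar x-x)\cdot n(\bar x)$. At a minimizer, $|E(x)\cdot n(\bar x)|\le Cd(x)$. Hence $y(s)=d(X(s))$ satisfies $y''\le Cy$ in the sense of distributions. At the entry time, $y=0$ and $y'=|n(x_b)\cdot v_b|$. Gronwall's inequality gives $d(x)\le C|n(x_b)\cdot v_b|$. So $d\le C\mathfrak a$, and the first condition in (1.3) holds.

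The second condition follows from the Gaussian-weighted bounds on $g$ and $\nabla_{t,x,v}g$. The bound on $\partial_tg$ is not listed in [1, Theorem 1.1], but it is assumed in [1, Proposition 3.1], on which that theorem rests.

Finally, [1] assumes $\|wg(t)\|_\infty\le\epsilon e^{-\lambda_0t^a}$ for some $0<a<1$. This implies the decay required in Theorem 2. Since $t^a-s^a\le(t-s)^a$, estimate (1.2) gives
$$\|wf(t)\|_\infty\le C\epsilon\,e^{-\lambda_0t^a}\qquad\text{for all }t\ge0.$$
So the solution decays at the full rate of the inflow, for all time.
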